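# A short proof of the Kuelbs–Vidyashankar central limit theorem in $c_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuelbs and Vidyashankar proved a central limit theorem in $c_0$ for triangular arrays with random row lengths, missing entries and random column normalizations. We prove it in full from one elementary inequality and the theorems of Lyapunov, Slutsky and Prokhorov. The proof needs no inverse moments of the random normalizers. It also replaces their rate condition on the row lengths by divergence in probability. The three consistency theorems of their paper follow from the same inequality.

## 1. The theorem

We use the model of [KV]. For each $n\ge1$ there are three mutually independent families:

- independent sequences $(\xi_{nij})_{j\ge1}$, $1\le i\le n$, of centered real random variables, with arbitrary dependence within each sequence;
- i.i.d. row lengths $N_{n1},\dots,N_{nn}$ with values in $\{1,2,\dots,\infty\}$;
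- i.i.d. Bernoulli variables $R_{nij}$ with mean $p\in(0,1]$.

Put
$$
\theta_{nij}=R_{nij}\mathbf 1\{j\le N_{ni}\},\qquad
V_{nj}=\max\Big\{1,\sum_{i=1}^n\theta_{nij}\Big\},\qquad
S_{nj}=\sum_{i=1}^n\theta_{nij}\xi_{nij}.
$$
We call $\theta$ the *mask*. The statistics of interest are the sequences
$$
\tilde S_n=\Big(\frac{S_{nj}}{\sqrt{V_{nj}}}\Big)_{j\ge1},\qquad
\tilde T_n=\Big(\frac{S_{nj}}{V_{nj}}\Big)_{j\ge1},\qquad
U_n=\Big(\frac{S_{nj}}{\sqrt n}\Big)_{j\ge1}.
$$
The norm $\|\cdot\|$ is the supremum norm, $c_0$ is the space of sequences tending to zero, and $\Rightarrow$ denotes weak convergence. Consider the following conditions.

**(A)** There are constants $c_{nj}\ge1$ and $k_{nj}>0$ such that
$$P(|\xi_{nij}|\ge x)\le c_{nj}e^{-k_{nj}x^2}\qquad(x\ge0).$$
Write $v_{nj}=c_{nj}/k_{nj}$. We allow $k_{nj}=\infty$ for a column that vanishes almost surely, with the convention $e^{-\delta/0}=0$ for $\delta>0$.

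**(B)** $\bar v:=\sup_{n,j}v_{nj}<\infty$, and for every $\delta>0$,
$$\lim_{d\to\infty}\ \sup_n\sum_{j>d}e^{-\delta/v_{nj}}=0 .$$

**(C)** $P(N_{n1}\ge j)\to1$ as $n\to\infty$, for every $j$.

**(D)** $\Gamma_n(j,l):=n^{-1}\sum_{i=1}^n E[\xi_{nij}\xi_{nil}]\to\Gamma(j,l)$ for all $j,l$.

Under (D), define $\Lambda(j,j)=\Gamma(j,j)$, and $\Lambda(j,l)=p\,\Gamma(j,l)$ for $j\ne l$.

**Theorem 1.** *Assume (A) and (B).*

*(i) The sequences $\tilde S_n$, $\tilde T_n$ and $U_n$ lie in $c_0$ almost surely, and their laws form a tight family on $c_0$.*

*(ii) $\|U_n/\sqrt n\|\to0$ in probability. If (C) holds, then $\|\tilde T_n\|\to0$ in probability.*

*(iii) If (C) and (D) hold, there is a centered Gaussian random element $G$ of $c_0$ with covariance $\Lambda$, and*
$$\tilde S_n\Rightarrow G,\qquad U_n\Rightarrow\sqrt p\,G\qquad\text{in }c_0 .$$

This contains every assertion of [KV, Theorem 2.4], the main theorem of that paper. Conditions (A), (B) and (D) are their (2.1) with $r=2$, (2.29)–(2.30), and (2.26). Their measures $\gamma_1$ and $\gamma_2$ are the laws of $G$ and $\sqrt p\,G$.

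For (iii) they assume $P(\min_iN_{ni}<d)=o(n^{-2})$ for every $d$. Since the row lengths are i.i.d., this is equivalent to $P(N_{n1}<d)=o(n^{-3})$. Condition (C) asks only for $o(1)$.

## 2. Previous work and what is new

Central limit theorems in $c_0$ go back at least to Paulauskas [P]. As [KV] explain, the earlier results do not cover random row lengths, missing entries or random column normalizations. Related results in Hilbert spaces include those of Kraus [K] on partially observed functions and of Ferger [F] on triangular arrays in $\ell^2$. The only previous proof of [KV, Theorem 2.4] that I know is the original one.

That proof uses eight lemmas (5.1, 5.2 and 7.1–7.6). It obtains tightness from a sub-Gaussian estimate, summed over the possible sets of observed entries. It then computes limiting variances and fourth moments with the random denominators in place. This takes four lemmas (7.2–7.5), including two-sided asymptotics for inverse binomial moments, and it is the source of the rate condition.

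I keep from [KV] the plan of proving tightness by a sub-Gaussian estimate and then identifying the limit coordinatewise. The simplifications are as follows.

1. **The random denominators are removed before the central limit theorem is applied.** Given tightness, only finitely many columns matter at a time, and there $V_{nj}/n\to p$ in probability. Slutsky's lemma then makes the analysis of inverse moments in Lemmas 7.2–7.5 unnecessary, and the rate condition with it.
2. **All three statistics are treated at once.** Each coordinate is a weighted sum of the data, with an independent weight vector in the Euclidean unit ball. One inequality, proved without symmetrization, places all three statistics in the same explicit compact box.

The first change also closes a gap. In [KV, Lemma 7.6], Lyapunov's theorem is applied to linear functionals of the summands $(\theta_{nij}\xi_{nij}/\sqrt{V_{nj}})_j$, $1\le i\le n$. These summands are not independent in general. For example, take $p<1$ and $\xi_{ni1}=\pm1$. The events that the first coordinate of the $i$th summand has modulus one are then disjoint, and each has positive probability. Below, Lyapunov's theorem is applied only to independent summands.

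The individual tools are classical. In particular, Lemma 2 is a standard sub-Gaussian inequality up to its constant (see [Ve, §5.2.3]), and replacing a count by its mean is a standard use of Slutsky's lemma. The contribution is the shorter proof and the weaker hypothesis.

We quote three textbook results.

- **Lyapunov** (a consequence of [Va, Proposition 2.27]). Let $Z_{n1},\dots,Z_{nn}$ be independent centered vectors in $\mathbb R^d$. If $\sum_i\operatorname{Cov}Z_{ni}\to\Sigma$ and $\sum_{i,j}EZ_{nij}^4\to0$, then $\sum_iZ_{ni}\Rightarrow N(0,\Sigma)$. The matrix $\Sigma$ may be singular.
- **Slutsky** [Va, §2.1]. If $Z_n\Rightarrow Z$ in $\mathbb R^d$ and random matrices $D_n$ tend in probability to a constant matrix $D$, then $D_nZ_n\Rightarrow DZ$.
- **Prokhorov** [B, Theorem 5.1]. A tight sequence of probability measures on a metric space has a weakly convergent subsequence.

## 3. Proof of Theorem 1

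If $P(|X|\ge x)\le ce^{-kx^2}$ for all $x\ge0$, with $c\ge1$, then for every integer $m\ge1$,
$$
EX^{2m}\le\int_0^\infty 2m\,x^{2m-1}ce^{-kx^2}\,dx=\frac{c\,m!}{k^m}\le m!\Big(\frac ck\Big)^m. \tag{1}
$$

**Lemma 2.** *Let $X_1,\dots,X_n$ be independent and centered, with $EX_i^{2m}\le m!\,v^m$ for all $m\ge1$. Let $(a_1,\dots,a_n)$ be a random vector independent of $(X_1,\dots,X_n)$, with $\sum_i a_i^2\le1$. Then*
$$P\Big(\Big|\sum_ia_iX_i\Big|\ge x\Big)\le2e^{-x^2/(4v)}\qquad(x>0).$$

*Proof.* We may assume $v>0$. Since $e^{-u}\ge1-u$, we have $e^u\le u-1+2\cosh u$. Using $EX_i=0$ and $(2m)!\ge2(m!)^2$, we get for all real $t$
$$
Ee^{tX_i}\le1+2\sum_{m\ge1}\frac{m!\,(vt^2)^m}{(2m)!}\le e^{vt^2}.
$$
Conditioning on the weights gives $E\exp(t\sum_ia_iX_i)\le e^{vt^2}$. Apply Markov's inequality with $t=\pm x/(2v)$. ∎

**Step 1: tightness.** Let $Y_n$ be any of $\tilde S_n,\tilde T_n,U_n$. Then $Y_{nj}=\sum_ia_i\xi_{nij}$, where $a_i$ is $\theta_{nij}$ divided by $\sqrt{V_{nj}}$, $V_{nj}$ or $\sqrt n$. These weights are independent of the $\xi$'s, and $\sum_ia_i^2\le1$. By (1) and Lemma 2,
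$$
P(|Y_{nj}|\ge x)\le2e^{-x^2/(4v_{nj})}. \tag{2}
$$

Fix $\varepsilon>0$. By (2) and (B), we can choose integers $d_1<d_2<\cdots$, and then $M>0$, such that for all $n$ and $m$,
$$
\sum_{j>d_m}P(|Y_{nj}|\ge1/m)\le\varepsilon2^{-m},\qquad
\sum_{j\le d_1}P(|Y_{nj}|\ge M)\le\varepsilon .
$$
Set $b_j=M$ for $j\le d_1$, and $b_j=1/m$ for $d_m<j\le d_{m+1}$. The box $K=\prod_j[-b_j,b_j]$ is a compact subset of $c_0$, because $b_j\to0$ makes coordinatewise convergence in $K$ uniform. The union bound gives $P(Y_n\notin K)\le2\varepsilon$ for every $n$. This proves (i).

The coordinates generate the Borel $\sigma$-field of $c_0$, so finite-dimensional distributions determine laws on $c_0$. By (i) and Prokhorov's theorem, we obtain:

$(*)$ *If the finite-dimensional distributions of $Y_n$ converge, then $Y_n$ converges weakly in $c_0$ to a law with those limiting finite-dimensional distributions.*

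**Step 2: the counts.** Tightness of $U_n$ gives $\|U_n/\sqrt n\|\to0$ in probability. Now assume (C). The count $\sum_i\theta_{nij}$ is binomial with success probability $pP(N_{n1}\ge j)\to p$. By Chebyshev's inequality,
$$
V_{nj}/n\to p\quad\text{in probability, for each }j. \tag{3}
$$
Since $\tilde S_{nj}$ is bounded in probability, $\tilde T_{nj}=\tilde S_{nj}/\sqrt{V_{nj}}\to0$ in probability for each $j$. By $(*)$, $\tilde T_n\Rightarrow0$ in $c_0$. This proves (ii).

**Step 3: the limit.** Assume (C) and (D). Fix $d$, and let $\Lambda_d=(\Lambda(j,l))_{j,l\le d}$. The vectors
$$Z_{ni}=n^{-1/2}(\theta_{nij}\xi_{nij})_{j\le d},\qquad1\le i\le n,$$
are independent and centered. By (1), $\sum_{i,j}EZ_{nij}^4\le2d\bar v^2/n\to0$.

By (C), $E[\theta_{n1j}\theta_{n1l}]$ tends to $p$ if $j=l$, and to $p^2$ otherwise. Hence
$$
\sum_iE[Z_{nij}Z_{nil}]=E[\theta_{n1j}\theta_{n1l}]\,\Gamma_n(j,l)\to p\Lambda(j,l).
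$$
Lyapunov's theorem gives $(U_{nj})_{j\le d}\Rightarrow N(0,p\Lambda_d)$. By (3) and Slutsky's lemma,
$$
(\tilde S_{nj})_{j\le d}=\Big(\sqrt{n/V_{nj}}\;U_{nj}\Big)_{j\le d}\Rightarrow N(0,\Lambda_d).
$$
By $(*)$, there is a random element $G$ of $c_0$ with these finite-dimensional distributions, such that $\tilde S_n\Rightarrow G$ and $U_n\Rightarrow\sqrt p\,G$.

Finally, let $f\in c_0^*=\ell^1$. Then $f(G)$ is the pointwise limit of the centered normal variables $\sum_{j\le d}f_jG_j$. Their variances tend to $\sum_{j,l}f_jf_l\Lambda(j,l)$, since $|\Lambda(j,l)|\le\bar v$. Thus $f(G)$ is centered normal with that variance, and $G$ is centered Gaussian. This proves (iii). ∎

The proof of the main theorem is now complete. The remaining sections give by-products.

## 4. The condition on the mask

Condition (C) cannot be weakened in Theorem 1(iii), apart from degenerate cases.

**Proposition 3.** *Assume (A), (B) and (D), with $\Gamma(j,j)>0$ for infinitely many $j$. Then the conclusion of Theorem 1(iii) holds if and only if (C) holds.*

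*Proof.* Sufficiency has been proved. If $U_n\Rightarrow\sqrt p\,G$, Fatou's lemma for weak convergence gives
$$
p\Gamma(j,j)\le\liminf_nEU_{nj}^2=p\Gamma(j,j)\liminf_nP(N_{n1}\ge j).
$$
So $P(N_{n1}\ge j)\to1$ for infinitely many $j$, and by monotonicity for all $j$. ∎

If the limiting covariance is allowed to change, the same proof covers masks that are sparse or have dependent columns.

**Proposition 4.** *Assume (A) and (B). For each $n$, let the rows $(\theta_{nij})_{j\ge1}$ be any i.i.d. $\{0,1\}$-valued sequences independent of the $\xi$'s. Put $\pi_{nj}=E\theta_{n1j}$. Suppose that for all $j,l$,*
$$
n\pi_{nj}\to\infty,\qquad
\frac{E[\theta_{n1j}\theta_{n1l}]}{\sqrt{\pi_{nj}\pi_{nl}}}\,\Gamma_n(j,l)\to\Sigma(j,l).
$$
*Then $\tilde S_n$ converges weakly in $c_0$ to a centered Gaussian element with covariance $\Sigma$.*

*Proof.* Step 1 did not use the law of the mask. Chebyshev's inequality gives $V_{nj}/(n\pi_{nj})\to1$ in probability. In Step 3, divide column $j$ by $\sqrt{n\pi_{nj}}$ instead of $\sqrt n$. The covariances then tend to $\Sigma$, and the fourth moments sum to at most $2\bar v^2\sum_{j\le d}(n\pi_{nj})^{-1}\to0$. Also $|\Sigma(j,l)|\le\bar v$ by Cauchy–Schwarz. The rest of the argument for $\tilde S_n$ is unchanged. ∎

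## 5. The consistency theorems

We now derive Theorems 2.1–2.3 of [KV] from Lemma 2. Conditions (B)–(D) are not assumed here. Let $Y_n$ be $\tilde S_n$ or $U_n$, and write $L(x)=\log\max(x,e)$.

Put $\mu_n=E\max_iN_{ni}$, assumed finite wherever it appears. For a fixed $\eta>0$ and any $\alpha>0$, define
$$
h_n(\alpha)=\big(\alpha^{-1}L(\mu_n)+\eta L(n)\big)^{1/2},
\qquad\text{so that}\qquad
\mu_ne^{-\alpha h_n(\alpha)^2}\le n^{-\alpha\eta}. \tag{4}
$$

**Corollary 5** ([KV, Theorem 2.1]). *Assume (A).*

*(a) If $x_n>0$ and $\sum_{n,j}e^{-x_n^2/(16v_{nj})}<\infty$, then $\sum_nP(\|Y_n\|\ge x_n)<\infty$.*

*(b) Suppose that $1/(16v_{nj})\ge\delta L(j+3)$ for some $\delta>0$ and all $n,j$. Put $W_n=\|Y_n\|/\sqrt{L(n+3)}$. Then $\limsup_nW_n\le\delta^{-1/2}$ almost surely, and $E\exp(\alpha\sup_nW_n^2)<\infty$ for $0<\alpha<\delta$.*

*Proof.* For (a), sum (2) over $n$ and $j$ with $x=x_n/2$.

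For (b), note that $4uyz\ge u+\frac32y+\frac32z$ when $u,y,z\ge1$. If $x\ge\delta^{-1/2}$, then (2) gives
$$
\sum_nP(W_n>x)\le2\sum_{n,j}e^{-4\delta x^2L(n+3)L(j+3)}
\le2e^{-\delta x^2}\Big(\sum_{m\ge4}m^{-3/2}\Big)^2 .
$$
Borel–Cantelli gives the first claim. The same quantity bounds $P(\sup_nW_n>x)$, and integration gives the second. ∎

**Corollary 6** ([KV, Theorem 2.2]). *Assume (A) with $c_{nj}\le c$ and $k_{nj}\ge k>0$, and put $\alpha=k/(16c)$. Then*
$$P(\|Y_n\|\ge h_n(\alpha))\le2n^{-\alpha\eta}.$$
*This tends to zero, and is summable if $\alpha\eta>1$.*

*Proof.* Condition on all the $N_{ni}$ and $R_{nij}$. Only the first $\max_iN_{ni}$ coordinates of $Y_n$ can be nonzero, and Lemma 2 applies conditionally to each. Hence $P(\|Y_n\|\ge x)\le2\mu_ne^{-kx^2/(4c)}$ for $x>0$. Now use (4). ∎

The last result is stated in [KV] for $U_n$. It holds for $\tilde S_n$ as well.

**Corollary 7** ([KV, Theorem 2.3]). *Suppose that $P(|\xi_{nij}|\ge x)\le q(x)$ for all $n,i,j$ and $x\ge0$.*

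*(a) Let $q(x)=ce^{-kx^r}$ with $k>0$ and $0<r<2$. Put $\alpha=k/(128c)$ and $s_n=\lambda(L(\mu_n)+2L(n))^{1/r}$, where $\lambda>2k^{-1/r}$. For all large $n$,*
$$P(\|Y_n\|\ge s_nh_n(\alpha))\le c\,n^{1-2^{r+1}}+2n^{-\alpha\eta}.$$
*This tends to zero, and is summable if $\alpha\eta>1$.*

*(b) Let $q(x)=c(1+x)^{-k}$ with $k>2$. Put $s_n=(n\mu_n)^{1/k+\beta}$, where $\beta>0$. For $b>8$ and all large $n$,*
$$P\big(\|Y_n\|\ge b\,s_n\sqrt{L(\mu_n)}\big)\le c(n\mu_n)^{-k\beta}+2e^{-(b^2/32-1)L(\mu_n)}.$$
*In particular, $\|Y_n\|=O_P(s_n\sqrt{L(\mu_n)})$. The bound is summable if $\mu_n\ge n$ and $k\beta>1/2$. It is also summable if $\mu_n\sim n^\gamma$ with $\gamma\ge1$ and $(\gamma+1)k\beta>1$.*

*Proof.* In both cases $\sigma^2=\sup_{n,i,j}E\xi_{nij}^2$ is finite. Fix $n$ and $s\ge1$, and truncate each entry $\xi$ to $\xi'=\xi\mathbf 1\{|\xi|\le s\}$. Let $w$ be such that $E(\xi')^{2m}\le m!\,w^m$ for all entries and all $m\ge1$. By Minkowski's and Jensen's inequalities, the variables $\xi'-E\xi'$ satisfy the moment hypothesis of Lemma 2 with $v=4w$.

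Since $E\xi=0$, Cauchy–Schwarz gives $|E\xi'|\le\sigma\sqrt{q(s)}$. The weights satisfy $\sum_i|a_i|\le\sqrt n$, so centering moves each coordinate by at most $\sigma\sqrt{nq(s)}$. Truncation changes a given column with probability at most $nq(s)$.

Condition as in Corollary 6, and apply Lemma 2 at level $3x/4$. For $x>4\sigma\sqrt{nq(s)}$ this gives
$$
P(\|Y_n\|\ge x)\le n\mu_nq(s)+2\mu_ne^{-x^2/(32w)}. \tag{5}
$$

For (a), note that $y^r\ge(y/s)^2$ when $0\le y\le s$. Thus $P(|\xi'|\ge y)\le ce^{-ky^2/s^2}$ for all $y\ge0$, and (1) allows $w=cs^2/k$. Take $s=s_n$ and $x=s_nh_n(\alpha)$ in (5). The stated bound follows from (4) and $q(s_n)\le c(\mu_nn^2)^{-2^r}$.

For (b), take $s=s_n$, $w=s_n^2$ and $x=b\,s_n\sqrt{L(\mu_n)}$ in (5), and use $q(s_n)\le c(n\mu_n)^{-1-k\beta}$.

In both cases $s_n\to\infty$, $x\to\infty$ and $nq(s_n)\to0$, so (5) applies for all large $n$. The $O_P$ assertion follows by letting $n\to\infty$ and then $b\to\infty$, since $L\ge1$. The summability assertions follow directly from the displayed bounds. ∎
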